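\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}_\Sigma}
\newcommand{\cb}{\bar c}
\newcommand{\wb}{\bar\omega}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title{\textbf{Stability and Renormalization Group Flow of the Maximal Abelian Gauge for an Arbitrary Simple Gauge Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization of Yang-Mills theory in the maximal Abelian gauge is analysed for every compact simple gauge group. The usual one-parameter gauge is stable under radiative corrections if and only if the group is simply laced. For the other groups the gauge condition itself is deformed at one loop. We introduce a family of gauges with a weight and a gauge parameter for each root, show that it obeys the diagonal ghost equation, and prove its renormalizability to all orders. Its complete one-loop flow is computed. For simply laced groups, the highest power of the gauge parameter in its beta function is given at every order by the two-dimensional sigma model on the flag manifold. This provides a four-loop coefficient for $SU(2)$. The renormalizability and the one-loop flow are extended to any residual subgroup of maximal rank.
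\end{abstract}

\newpage

\section{Introduction}

In the dual superconductor picture of confinement, the relevant degrees of freedom are exposed by an Abelian projection \cite{thooft}. Its most widely used realization is the maximal Abelian gauge (MAG) \cite{kronfeld}, in which the norm of the off-diagonal gluons is made stationary along the gauge orbit. The construction makes sense for any compact group, including groups such as $G_2$ which serve to test confinement in the absence of a centre \cite{g2}.

The MAG condition is nonlinear, and its renormalization requires a quartic ghost interaction \cite{mlp}. For the version with a single gauge parameter $\xi$ \cite{schaden,ks}, Fazio, Lemes, Sarandy and Sorella \cite{flss} found a nonintegrated Ward identity, the diagonal ghost equation. For $SU(N)$ they deduced the stability of the gauge, the nonrenormalization of the diagonal ghosts and the relation between the beta function and the diagonal vacuum polarization.

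This analysis has since been developed in several directions. The most general $SU(2)$ gauge of this type was studied in \cite{sik}, the $SU(N)$ counterterm with a mass operator in \cite{dudal}, and the general construction of partial gauge fixings in \cite{ferrari}. Gracey \cite{gracey} renormalized the MAG at three loops for a general group, under the explicit assumption that the off-diagonal contraction $f^{acd}f^{bcd}$ is proportional to $\delta^{ab}$. The work closest to ours is that of Golterman and Shamir \cite{gs}. They computed the one-loop running of $\xi g^2$ when $SU(N)$ is fixed to a subgroup whose Casimir operator is constant on the coset, and remarked that different values of the Casimir lead to different running couplings. To our knowledge, neither the family of gauges which closes under renormalization in that situation nor its flow has been determined.

Here we solve this problem for every compact simple group. The one-parameter MAG is stable precisely for the types $A$, $D$, $E$. For $B_n$, $C_n$ ($n\geq2$), $F_4$ and $G_2$ it is not enough to give the long and the short roots separate values of $\xi$, because the gauge condition acquires a term quadratic in the off-diagonal gluons. We show that the conclusions of \cite{flss} hold for all groups in a \textit{weighted MAG}, and we obtain the one-loop flow at an arbitrary point of its parameter space. We also find that, for simply laced groups, the diagonal gluon propagator fixes the highest power of $\xi$ in the running of $\xi$ to all orders. All statements are perturbative, and we use minimal subtraction in $d=4-2\varepsilon$ dimensions.

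Section 2 introduces the weighted MAG and proves its renormalizability. Section 3 contains the one-loop computation and the stability criterion. Section 4 deals with the highest power of $\xi$, and Section 5 with non-Abelian residual subgroups. Our conclusions are collected in Section 6.

\section{Yang-Mills theory in the weighted MAG}

\subsection{The classical action}

Let $G$ be compact, connected and simple, with totally antisymmetric structure constants and $f^{ACD}f^{BCD}=C_A\delta^{AB}$. We write $X\cdot Y=X^AY^A$ and $[X,Y]^C=f^{ABC}X^AY^B$, so that the bracket of two anticommuting fields is symmetric. The Lie algebra splits into the algebra $\ft$ of a maximal torus $T$, with indices $i,j$, and its orthogonal complement $\fm$, with indices $a,b,c$. The space $\fm$ is a sum of planes, one for each pair of roots $\pm\alpha$. For $a$ in the plane of $\alpha$,
\begin{equation}
f^{aci}f^{bci}=h_\alpha\,\delta^{ab},\qquad h_\alpha=|\alpha|^2 .
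\label{casimir}
\end{equation}
For a function $F$ of two root planes we set, with no sum over $a$,
\begin{equation}
\{F\}_\alpha=\sum_{b,c}(f^{abc})^2F(b,c)=\sum_{\beta+\gamma=-\alpha}N_{\beta\gamma}^2\,F(\beta,\gamma),
\qquad \{1\}_\alpha=C_A-2h_\alpha ,
\label{braces}
\end{equation}
where $N_{\beta\gamma}$ are the Cartan-Weyl structure constants. Inside the braces $\beta$ and $\gamma$ may be interchanged. We recall that $N^2_{\alpha\beta}=N^2_{\beta\gamma}=N^2_{\gamma\alpha}$ if $\alpha+\beta+\gamma=0$, and that the Jacobi identity gives
\begin{equation}
\alpha\cdot\gamma=N^2_{\alpha,-\gamma}-N^2_{\alpha\gamma},\qquad\gamma\neq\pm\alpha .
\label{jacobi}
\end{equation}

We work in Euclidean space and omit the volume element. The gauge field and the ghost are decomposed as $\cA_\mu=A_\mu+W_\mu$ and $\cC=\omega+c$, with $A_\mu,\omega\in\ft$ and $W_\mu,c\in\fm$. The antighosts and Lagrange multipliers are $\wb,\rho\in\ft$ and $\cb,b\in\fm$. With $\nabla_\mu=\partial_\mu+[\cA_\mu,\cdot\,]$ and $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, the BRST operator is
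\begin{equation}
s\cA_\mu=\nabla_\mu\cC,\quad s\cC=-\tfrac12[\cC,\cC],\quad s\cb=b,\quad s\wb=\rho,\quad sb=s\rho=0 .
\end{equation}

Let $\la$ and $\ka$ be linear maps which vanish on $\ft$ and act on the plane of $\alpha$ as numbers $\la_\alpha>0$ and $\ka_\alpha$. The weighted norm $\int W_\mu\cdot\la W_\mu$ is stationary along the gauge orbit when
\begin{equation}
\nabla_\mu(\la W_\mu)^a=\la_a(D_\mu W_\mu)^a+\tfrac12f^{abc}(\la_c-\la_b)W^b_\mu W^c_\mu
\label{condition}
\end{equation}
vanishes. Accordingly, we define $\hat b=b+[\omega,\cb]$ and take $S_{\rm MAG}=s\Psi$, with
\begin{equation}
\Psi=\int\Big(\cb\cdot\nabla_\mu(\la W_\mu)-\tfrac12\,\ka\cb\cdot\big(\hat b+[\cb,c]\big)+\tfrac14[\cb,\cb]\cdot\ka c\Big).
\label{psi}
\end{equation}
A common rescaling of $\cb$ and $b$ sends $(\la,\ka)$ to $(x\la,x^2\ka)$. The essential parameters are therefore the ratios of the weights $\la_\alpha$ and the combinations
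\begin{equation}
t_\alpha=\ka_\alpha/\la_\alpha^2\equiv\xi_\alpha g^2 .
\end{equation}
For $\la_\alpha=1$ and $\ka_\alpha=\xi g^2$ one recovers, up to conventions, the one-parameter MAG of \cite{flss}.

On the variables $\cA_\mu,c,\cb,\hat b$, the operator $s$ is the sum of a diagonal gauge transformation with parameter $\omega$ and of the equivariant operator \cite{schaden,ferrari}
\begin{equation}
\hat s\cA_\mu=\nabla_\mu c,\quad \hat sc=-\tfrac12[c,c]_\fm,\quad \hat s\cb=\hat b,\quad \hat s\hat b=-\tfrac12\big[[c,c]_\ft,\cb\big].
\end{equation}
Since $\Psi$ is invariant under diagonal gauge transformations, $s\Psi=\hat s\Psi$, and
\begin{align}
S_{\rm MAG}=\int\Big(&\hat b\cdot\nabla_\mu(\la W_\mu)-\tfrac12\hat b\cdot\ka\hat b
+\nabla_\mu\cb\cdot\la\nabla_\mu c-\la W_\mu\cdot[\cb,\nabla_\mu c]\nonumber\\
&+\tfrac12(\ka_a+\ka_b-\ka_c)f^{abc}\cb^a\hat b^bc^c
+\big(\tfrac14[\ka\cb,\cb]-\tfrac18\ka[\cb,\cb]\big)\cdot[c,c]\Big).
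\label{smag}
\end{align}

We fix the diagonal subgroup by the Landau condition and introduce sources $\cA^*_\mu=A^*_\mu+W^*_\mu$ and $\cC^*=\omega^*+c^*$. The complete action is
\begin{equation}
\Sigma=S_{\rm YM}+S_{\rm MAG}+\int\big(\rho\cdot\partial_\mu A_\mu+\partial_\mu\wb\cdot sA_\mu+\cA^*_\mu\cdot s\cA_\mu+\cC^*\cdot s\cC\big),
\label{sigma}
\end{equation}
with $S_{\rm YM}=\frac1{4g^2}\int\mathcal F_{\mu\nu}\cdot\mathcal F_{\mu\nu}$. It satisfies the Slavnov-Taylor identity
\begin{equation}
\int\Big(\fd{\Sigma}{\cA^*_\mu}\cdot\fd{\Sigma}{\cA_\mu}+\fd{\Sigma}{\cC^*}\cdot\fd{\Sigma}{\cC}+b\cdot\fd{\Sigma}{\cb}+\rho\cdot\fd{\Sigma}{\wb}\Big)=0 ,
\label{st}
\end{equation}
whose nilpotent linearization is denoted by $\cB$, and the constraints
\begin{equation}
\fd{\Sigma}{\rho}=\partial_\mu A_\mu,\qquad \fd{\Sigma}{\wb}+\partial_\mu\fd{\Sigma}{A^*_\mu}=0 .
\label{constraints}
\end{equation}
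The quantum numbers are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & $\cA_\mu$ & $\cC$ & $\cb,\wb$ & $b,\rho$ & $\cA^*_\mu$ & $\cC^*$\\ \hline
Ghost number & 0 & 1 & $-1$ & 0 & $-1$ & $-2$\\ \hline
Dimension & 1 & 0 & 2 & 2 & 3 & 4\\ \hline
\end{tabular}
\end{center}

\subsection{The diagonal ghost equation and the other Ward identities}

The diagonal ghost enters (\ref{smag}) only through $\hat b$, which is annihilated by the operator of \cite{flss},
\begin{equation}
\mathcal G^i=\fd{}{\omega^i}-f^{iab}\cb^a\fd{}{b^b}.
\end{equation}
Only the last integral in (\ref{sigma}) contributes to $\mathcal G\Sigma$. Thus, for every group and all $\la,\ka$,
\begin{equation}
\mathcal G\Sigma=\partial^2\wb+\partial_\mu A^*_\mu-[W^*_\mu,W_\mu]_\ft+[c^*,c]_\ft .
\label{ghost}
\end{equation}
This is the diagonal ghost equation, and its breaking is linear in the quantum fields. Moreover, $\rho\cdot\partial_\mu A_\mu$ is the only term of $\Sigma$ which is not invariant under diagonal gauge transformations, so that
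\begin{equation}
\Big(\partial_\mu\fd{}{A^i_\mu}+f^{abi}\sum_X X^a\fd{}{X^b}\Big)\Sigma=-\partial^2\rho^i ,
\label{abelian}
\end{equation}
where $X$ runs over the off-diagonal fields and sources.

These identities do not fix the purely off-diagonal cubic terms of $\Psi$. To control them we use a generator of the $SL(2,R)$ symmetry of the usual MAG \cite{schaden,sl2}. Let $\delta\cb=c$ and $\delta b=sc$, all other fields being inert. Then $[\delta,s]=0$, and from (\ref{psi})
\begin{align}
\delta\Psi&=\int\Big(c\cdot\nabla_\mu(\la W_\mu)-\tfrac12\ka c\cdot\hat b-\tfrac14\ka\cb\cdot[c,c]\Big)=-s\mathcal R,\nonumber\\
\mathcal R&=\frac12\int\big(W_\mu\cdot\la W_\mu+\cb\cdot\ka c\big).
\label{R}
\end{align}
Hence $\delta\Sigma=0$, or in functional form
\begin{equation}
\int\Big(c\cdot\fd{\Sigma}{\cb}+\fd{\Sigma}{c^*}\cdot\fd{\Sigma}{b}\Big)=0 .
\label{sl}
\end{equation}

Finally, $\Sigma$ is invariant under the Chevalley involution, which is $-1$ on $\ft$ and a reflection in each root plane. We refer to it as charge conjugation. If $\la_\alpha$ and $\ka_\alpha$ depend only on $|\alpha|$, then $\Sigma$ is also invariant under the normalizer of $T$, which permutes the roots of each length transitively.

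\subsection{The invariant counterterm and renormalizability}

Dimensional regularization preserves all these identities \cite{bm}. Once the lower orders have been subtracted in an invariant way, the pole $\Sigma^{\rm c}$ at the next order is an integrated local polynomial of dimension four and ghost number zero which obeys their linearized form \cite{book}.

Some solutions are immediate. The identities do not contain $g,\la,\ka$. They are also unchanged by the rescalings generated by
\begin{align}
\mathcal N^W_\alpha&=\int\Big(W^a_\mu\fd{}{W^a_\mu}-W^{*a}_\mu\fd{}{W^{*a}_\mu}\Big),\nonumber\\
\mathcal N^c_\alpha&=\int\Big(c^a\fd{}{c^a}-c^{*a}\fd{}{c^{*a}}+\cb^a\fd{}{\cb^a}+b^a\fd{}{b^a}\Big),
\end{align}
where $a$ runs over the plane of $\alpha$. Therefore
\begin{equation}
\Sigma^{\rm c}=\dot g\,\frac{\partial\Sigma}{\partial g}+\sum_{\alpha>0}\Big(\dot\la_\alpha\frac{\partial}{\partial\la_\alpha}+\dot\ka_\alpha\frac{\partial}{\partial\ka_\alpha}+w_\alpha\mathcal N^W_\alpha+z_\alpha\mathcal N^c_\alpha\Big)\Sigma
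\label{ct}
\end{equation}
is a solution for arbitrary coefficients $\dot g,\dot\la_\alpha,\dot\ka_\alpha,w_\alpha,z_\alpha$. Let us show that there are no others.

For a simple group, an integrated local cocycle of $\cB$ of dimension four and ghost number zero, invariant under rotations and parity, is a multiple of $S_{\rm YM}$ plus an exact term $\cB\Delta$ \cite{bbh,book}. This does not depend on $\Psi$, which enters through a canonical transformation. By (\ref{constraints}), $\Sigma^{\rm c}$ is independent of $\rho$ and contains $\wb$ only through $\hat A^*_\mu=A^*_\mu+\partial_\mu\wb$. The same may be assumed of $\Delta$, since setting $\rho=\wb=0$ at fixed $\hat A^*_\mu$ commutes with $\cB$. By averaging, we may also take $\Delta$ invariant under rotations, parity, $T$ and charge conjugation. Power counting then gives
\begin{align}
\Delta=\int\Big(&W^*_\mu\cdot a_1W_\mu+c^*\cdot a_2c+\cb\cdot a_3\partial_\mu W_\mu+\cb\cdot a_4b+\hat A^*_\mu\cdot a_5A_\mu+\omega^*\cdot a_6\omega\nonumber\\
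&+X_{aBC}\,\cb^a\cA^B_\mu\cA^C_\mu+Y_{abC}\,\cb^a\cb^b\cC^C\Big),
\label{Delta}
\end{align}
with $X$ symmetric in $B,C$ and $Y$ antisymmetric in $a,b$.

The root planes are inequivalent representations of $T$, and a map of a plane which commutes with rotations and a reflection is a number. Thus $a_1,\dots,a_4$ are numbers on each plane. By subtracting a functional of the form (\ref{ct}) we remove the multiple of $S_{\rm YM}$, then $a_1,a_2$ by means of $w,z$, and then $a_3,a_4$ by means of $\dot\la,\dot\ka$.

At $\cb=0$, the condition $\mathcal G\cB\Delta=0$ says that $\cB\Delta$ is independent of $\omega$. Its terms of type $c^*\omega c$ and $\hat A^*\partial\omega$ are
\begin{equation}
\int\big(c^*\cdot[a_6\omega,c]-\hat A^*_\mu\cdot(a_5+a_6)\partial_\mu\omega\big).
\label{a56}
\end{equation}
Since $\ft$ acts faithfully on $\fm$, we get $a_6=0$ and then $a_5=0$.

Only the second line of (\ref{Delta}) is left. It contains no sources, so that $\cB\Delta=s\Delta$ and the linearization of (\ref{sl}) reads $s\delta\Delta=0$. The cubic part of this equation is
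\begin{equation}
\int\big(X_{aBC}\,c^a\partial_\mu\cC^B\cA^C_\mu+Y_{abC}\,c^ab^b\cC^C\big)=0 .
\end{equation}
Differentiating with respect to $\cA_\mu$ gives $X=0$. Differentiating with respect to $b$ gives $Y_{abi}=0$ and $Y_{abc}=Y_{cba}$. A three-index tensor which is symmetric in one pair and antisymmetric in another vanishes, so $Y=0$.

The general counterterm is thus (\ref{ct}). It is absorbed by a redefinition of $g,\la_\alpha,\ka_\alpha$ together with
\begin{equation}
W_0=Z^W_\alpha W,\quad W^*_0=W^*/Z^W_\alpha,\quad (c,\cb,b)_0=Z^c_\alpha\,(c,\cb,b),\quad c^*_0=c^*/Z^c_\alpha
\label{Z}
\end{equation}
on the plane of $\alpha$. The new bare action satisfies the same identities, which completes the induction. We conclude that \textit{for every compact simple group the weighted MAG is renormalizable to all orders, and no diagonal field or source is renormalized.}

\subsection{The Callan-Symanzik equation}

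From (\ref{ct}), the vertex functional obeys
\begin{equation}
\Big[\mu\frac{\partial}{\partial\mu}+\beta_g\frac{\partial}{\partial g}+\sum_{\alpha>0}\Big(\beta^\la_\alpha\frac{\partial}{\partial\la_\alpha}+\beta^\ka_\alpha\frac{\partial}{\partial\ka_\alpha}-\gamma^W_\alpha\mathcal N^W_\alpha-\gamma^c_\alpha\mathcal N^c_\alpha\Big)\Big]\Gamma=0 .
\label{cs}
\end{equation}
The anomalous dimensions of $\omega$ and $A_\mu$ vanish. The only counterterm for the two-point function of $A_\mu$ is the one proportional to $\dot g$, so the diagonal vacuum polarization determines $\beta_g$ for all values of the gauge parameters.

The other coefficients of (\ref{ct}) can be read off from four monomials:
\begin{equation}
\begin{array}{llll}
-\frac12\,b\cdot b:&\dot\ka_\alpha+2z_\alpha\ka_\alpha,\qquad&\partial_\mu\cb\cdot\partial_\mu c:&\dot\la_\alpha+2z_\alpha\la_\alpha,\\[2mm]
W^*_\mu\cdot\partial_\mu c:&z_\alpha-w_\alpha,&-\frac12\,\omega^*\cdot[c,c]:&2z_\alpha .
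\end{array}
\label{read}
\end{equation}
In particular they are unique. If $\la_\alpha,\ka_\alpha$ depend only on $|\alpha|$, invariance under the normalizer of $T$ implies the same for all these coefficients. For a simply laced group there is one root length, and the one-parameter MAG is stable to all orders. For the other groups there are long ($L$) and short ($S$) roots, and the family with parameters $\xi_L$, $\xi_S$ and $\la_L/\la_S$ is stable to all orders. We shall now see that all three are needed.

\section{The one-loop flow}

\subsection{Feynman rules}

Let $\ell=1/(16\pi^2\varepsilon)$ be the ultraviolet pole of $\int_q q^{-4}$, where $\int_q=\int d^dq/(2\pi)^d$. We write the one-loop pole of $\Gamma$ as $\ell$ times the expression (\ref{ct}). Then
\begin{equation}
8\pi^2\big(\beta^\la_\alpha,\ \beta^\ka_\alpha,\ \gamma^W_\alpha,\ \gamma^c_\alpha\big)=\big(-\dot\la_\alpha,\ -\dot\ka_\alpha,\ w_\alpha,\ z_\alpha\big).
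\label{dictionary}
\end{equation}
None of the four functions in (\ref{read}) involves the vertices of $S_{\rm YM}$ at this order.

On the plane of $\alpha$ the propagators are
\begin{gather}
\langle W_\mu(q)W_\nu(-q)\rangle=P^\alpha_{\mu\nu}=\frac{g^2}{q^2}\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big)+t_\alpha\frac{q_\mu q_\nu}{q^4},\nonumber\\
\langle W_\mu(q)b(-q)\rangle=-\frac{iq_\mu}{\la_\alpha q^2},\qquad\langle b\,b\rangle=0,\qquad\langle c(q)\cb(-q)\rangle=\frac1{\la_\alpha q^2}.
\end{gather}
The diagonal gluon is included by setting $\la_i=t_i=0$ and omitting $b^i$, and $\langle\omega\wb\rangle=1/q^2$. The cubic ghost vertices which we need are
\begin{align}
&f^{aBc}\Big(\la_a\,\partial_\mu\cb^a\cA^B_\mu c^c+(\la_B-\la_c)\,\cb^a\cA^B_\mu\partial_\mu c^c+\tfrac12(\ka_a+\ka_B-\ka_c)\,\cb^ab^Bc^c\Big)\nonumber\\
&\qquad+f^{ibc}\partial_\mu\wb^iW^b_\mu c^c+[\omega,\cb]\cdot(\la\,\partial_\mu W_\mu-\ka b).
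\label{vertices}
\end{align}
The required ultraviolet poles are
\begin{equation}
\int_q\frac{q_\mu q_\nu}{q^4(p+q)^2}\to\frac\ell4\delta_{\mu\nu},\qquad
\int_q\frac{q_\mu}{q^2(p+q)^2}\to-\frac\ell2p_\mu,\qquad
\int_q\frac1{(p+q)^2}\to0 .
\label{integrals}
\end{equation}

\subsection{The divergent parts}

\textit{The $bb$ function.} A constant $b$ produces the terms $\frac12M_{BC}\cA^B_\mu\cA^C_\mu+\cb^bM'_{bc}c^c$, with
\[
M_{BC}=f^{aBC}(\la_C-\la_B)b^a,\qquad M'_{bc}=-\tfrac12f^{abc}(\ka_a+\ka_b-\ka_c)b^a .
\]
The gluon loop gives $-\frac\ell4\sum M_{BC}^2(3g^4+t_Bt_C)$, and the ghost loop gives $\frac\ell2\sum M'_{bc}M'_{cb}/(\la_b\la_c)$. Hence
\begin{equation}
\dot\ka_\alpha+2z_\alpha\ka_\alpha=3g^4h_\alpha\la_\alpha^2+\Big\{\tfrac12(\la_\beta-\la_\gamma)^2(3g^4+t_\beta t_\gamma)+\frac{\ka_\alpha^2-(\ka_\beta-\ka_\gamma)^2}{4\la_\beta\la_\gamma}\Big\}_\alpha .
\label{bb}
\end{equation}

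\textit{The ghost self-energy.} Let a ghost in the plane $\alpha$, with momentum $p$, absorb a boson in the plane $\beta$, with momentum $q$, and turn into a ghost in the plane $\gamma$. By (\ref{vertices}) this vertex is $f\,(iu_\mu W_\mu+rb)$ and the reverse one is $-f\,(iu'_\mu W_\mu+r'b)$. Here $f$ is the structure constant and
\begin{gather}
\sigma=\la_\beta-\la_\alpha-\la_\gamma,\qquad u=\sigma p-\la_\gamma q,\qquad u'=\sigma p+(\la_\beta-\la_\gamma)q,\nonumber\\
r=\tfrac12(\ka_\beta+\ka_\gamma-\ka_\alpha),\qquad r'=\tfrac12(\ka_\alpha+\ka_\beta-\ka_\gamma).
\label{sr}
\end{gather}
The off-diagonal loops contribute
\[
\Big\{\frac1{\la_\gamma}\int_q\frac1{(p+q)^2}\Big(-uP^\beta u'+\frac{(r'u-ru')\cdot q}{\la_\beta q^2}\Big)\Big\}_\alpha .
\]
For a diagonal gluon $\sigma=-2\la_\alpha$, and the pole is $-3g^2h_\alpha\la_\alpha\,\ell p^2$. The graph with a diagonal ghost vanishes because $\langle(\la\partial_\mu W_\mu-\ka b)W_\nu\rangle=0$, and tadpoles do not contribute. Using (\ref{integrals}),
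\begin{align}
\dot\la_\alpha+2z_\alpha\la_\alpha=&-3g^2h_\alpha\la_\alpha\nonumber\\
&-\Big\{\frac{(3g^2+t_\beta)\sigma^2}{4\la_\gamma}-\frac{t_\beta\,\sigma(\la_\beta-2\la_\gamma)}{2\la_\gamma}+\frac{\sigma(\ka_\alpha-\ka_\gamma)}{2\la_\beta\la_\gamma}\Big\}_\alpha .
\label{cc}
\end{align}

\textit{The $W^*c$ function.} The second vertex is now $W^*_\mu\cdot[\cA_\mu,\cC]$, and the tree value is $ip_\mu$. The off-diagonal loops give
\[
\Big\{\frac i{\la_\gamma}\int_q\frac1{(p+q)^2}\Big(P^\beta_{\mu\nu}u_\nu+\frac{r\,q_\mu}{\la_\beta q^2}\Big)\Big\}_\alpha .
\]
In units of $i\ell p_\mu$, the diagonal gluon gives $-\frac32g^2h_\alpha$. The diagonal ghost, for which $u=-p-q$, gives $\frac14h_\alpha(t_\alpha-3g^2)$. Therefore
\begin{equation}
z_\alpha-w_\alpha=\tfrac14h_\alpha(t_\alpha-9g^2)+\Big\{\frac{(3g^2+t_\beta)\sigma}{4\la_\gamma}+\frac{t_\beta}2-\frac r{2\la_\beta\la_\gamma}\Big\}_\alpha .
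\label{wc}
\end{equation}

\textit{The $\omega^*cc$ function.} The divergence is logarithmic, so we may take as external ghost a constant $\eta$ in the plane of $\alpha$. The first line of (\ref{vertices}) becomes $f^{abc}\cb^a(rb^b-\la_a\partial_\mu W^b_\mu)\eta^c$, the transverse diagonal gluon dropping out. We contract the bosons in two such vertices and add the quartic term $\frac14[\ka\cb,\cb]\cdot[\eta,\eta]$. The result is a local vertex $\frac12\la_a^2E_{aa'}\cb^a\cb^{a'}$. We need it only for $a,a'$ in the same plane, where
\[
E_{aa'}=\Big[\sum_bf^{abc}f^{a'bc'}\Big(t_b-\frac{2r}{\la_a\la_b}\Big)+\tfrac12t_af^{aa'j}f^{cc'j}\Big]\eta^c\eta^{c'} .
\]
The pole of $\langle c^ac^{a'}\rangle$ is $\ell E_{aa'}$, so that $f^{aa'i}E_{aa'}=2z_\alpha f^{cc'i}\eta^c\eta^{c'}$. In the Cartan-Weyl basis this reads
\begin{equation}
2z_\alpha\,\alpha=-\sum_{\beta+\gamma=-\alpha}N^2_{\beta\gamma}\Big(t_\beta-\frac{2r}{\la_\beta\la_\gamma}\Big)\gamma+\frac12\sum_\gamma t_\gamma(\alpha\cdot\gamma)\,\gamma .
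\label{zroot}
\end{equation}
By (\ref{jacobi}) the last term equals $t_\alpha|\alpha|^2\alpha-\sum_\gamma N^2_{\alpha\gamma}t_\gamma\gamma$. The total coefficient of $-\gamma$ is then symmetric in $\beta$ and $\gamma$, and $-\gamma$ may be replaced by $-(\beta+\gamma)/2=\alpha/2$. We obtain
\begin{equation}
2z_\alpha=h_\alpha t_\alpha+\Big\{t_\beta-\frac r{\la_\beta\la_\gamma}\Big\}_\alpha .
\label{z}
\end{equation}

\subsection{The renormalization group functions}

We insert (\ref{z}) into (\ref{bb}), (\ref{cc}) and (\ref{wc}), using $\ka_\beta=\la_\beta^2t_\beta$ and the symmetry of the braces. With $\sigma$ as in (\ref{sr}), the one-loop functions of the weighted MAG are
\begin{align}
8\pi^2\beta^\la_\alpha={}&h_\alpha\la_\alpha(3g^2+t_\alpha)+\Big\{\frac{(3g^2+t_\beta)\sigma^2}{4\la_\gamma}+t_\beta(\la_\beta-\la_\gamma)\Big\}_\alpha,
\label{bl}\\
8\pi^2\beta^\ka_\alpha={}&h_\alpha\la_\alpha^2(t_\alpha^2-3g^4)+\Big\{\ka_\alpha t_\beta-\tfrac12(\la_\beta-\la_\gamma)^2(3g^4+t_\beta t_\gamma)\Big\}_\alpha\nonumber\\
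&+\Big\{\frac{\ka_\alpha^2-2\ka_\alpha(\ka_\beta+\ka_\gamma)+(\ka_\beta-\ka_\gamma)^2}{4\la_\beta\la_\gamma}\Big\}_\alpha,
\label{bk}\\
8\pi^2\gamma^W_\alpha={}&\tfrac14h_\alpha(9g^2+t_\alpha)-\Big\{\frac{(3g^2+t_\beta)\sigma}{4\la_\gamma}\Big\}_\alpha,
\label{gw}\\
8\pi^2\gamma^c_\alpha={}&\tfrac12h_\alpha t_\alpha+\Big\{\frac{t_\beta}2+\frac{\ka_\alpha-\ka_\beta-\ka_\gamma}{4\la_\beta\la_\gamma}\Big\}_\alpha .
\label{gc}
\end{align}

Two checks are available. At the point $\la_\alpha=1$, $\ka_\alpha=t=\xi g^2$ we find
\begin{equation}
8\pi^2\beta^\la_\alpha=\tfrac14(C_A+2h_\alpha)(\xi+3)g^2,\quad
8\pi^2\beta^\ka_\alpha=\big[\tfrac14(C_A+2h_\alpha)\xi^2-3h_\alpha\big]g^4 ,
\label{point}
\end{equation}
and therefore
\begin{equation}
16\pi^2\mu\frac{dt_\alpha}{d\mu}=-6h_\alpha g^4-(3C_A+6h_\alpha)g^2t-\big(\tfrac12C_A+h_\alpha\big)t^2 .
\end{equation}
This is eq.~(3.7) of \cite{gs}, obtained there from the gluon self-energy.

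The second check involves unequal weights. For $g=0$ and $\ka=\la$, the two expressions (\ref{bl}) and (\ref{bk}) coincide:
\begin{equation}
8\pi^2\beta^\la_\alpha=8\pi^2\beta^\ka_\alpha=h_\alpha+\Big\{\frac{\la_\alpha^2-(\la_\beta-\la_\gamma)^2}{4\la_\beta\la_\gamma}\Big\}_\alpha .
\label{ricci}
\end{equation}
The right hand side is the Ricci tensor of the invariant metric $\la$ on $G/T$ \cite{besse}. This is what the dimensional reduction discussed in Section 4 leads one to expect.

\subsection{Stability of the one-parameter gauge}

Suppose that $G$ is not simply laced. Starting from the one-parameter MAG, eq.~(\ref{point}) gives
\begin{align}
16\pi^2\mu\frac d{d\mu}\ln\frac{\la_L}{\la_S}&=(h_L-h_S)(\xi+3)\,g^2,\label{split1}\\
16\pi^2\mu\frac d{d\mu}(\xi_L-\xi_S)&=-(h_L-h_S)(\xi^2+6\xi+6)\,g^2 .\label{split2}
\end{align}
Neither effect can be undone by rescaling the fields, even root by root. The root system contains two short roots whose sum is long, so by (\ref{condition}) the first effect is a divergent vertex $bWW$, which is absent from the one-parameter action. As for the second, $\xi_\alpha$ is the ratio of the longitudinal and transverse propagators, and is insensitive to rescalings. The polynomials $\xi+3$ and $\xi^2+6\xi+6$ have no common zero.

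Furthermore, by (\ref{point}) the counterterms for $\la_L-\la_S$ and $\ka_L-\ka_S$ are proportional to $\xi+3$ and $\xi^2-6$, which are linearly independent. A linear space of parameters $(\la,\ka)$ which contains the one-parameter gauges and is closed under renormalization must therefore contain both directions.

Together with Section 2.4, this proves that \textit{the one-parameter MAG is stable if and only if $G$ is simply laced. For $B_n$, $C_n$ ($n\geq2$), $F_4$ and $G_2$ it fails at one loop for every value of $\xi$, and its smallest stable linear extension has the three gauge parameters $\xi_L$, $\xi_S$ and $\la_L/\la_S$.}

The flow of these parameters follows from (\ref{bl}), (\ref{bk}) and the table below. It lists $\sum N^2_{\beta\gamma}$ for each type of ordered pair $(\beta,\gamma)$, in the normalization $h_L=1$. One has $N^2=\frac12$ for a triple containing a long root. For three short roots $N^2=\frac14$, except in $G_2$ where $N^2=\frac23$.
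\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 & & & \multicolumn{2}{c|}{$\alpha$ long} & \multicolumn{2}{c|}{$\alpha$ short}\\
$G$ & $C_A$ & $h_S$ & $LL$ & $SS$ & $LS$, $SL$ (each) & $SS$\\ \hline
$B_n$ & $2n-1$ & $1/2$ & $2n-4$ & $1$ & $n-1$ & $0$\\
$C_n$ & $n+1$ & $1/2$ & $0$ & $n-1$ & $1$ & $n-2$\\
$F_4$ & $9$ & $1/2$ & $4$ & $3$ & $3$ & $2$\\
$G_2$ & $4$ & $1/3$ & $1$ & $1$ & $1$ & $4/3$\\ \hline
\end{tabular}
\end{center}

\section{The highest power of the gauge parameter}

In this section $G$ is simply laced and we use the one-parameter MAG. It was observed by Hata and Kugo \cite{hk}, and for the MAG by Kondo \cite{kondo}, that the pure gauge sector undergoes a Parisi-Sourlas reduction \cite{ps} to a two-dimensional sigma model. We combine this idea with the nonrenormalization of $A_\mu$ to obtain an identity between minimally subtracted beta functions.

\subsection{Reduction of the diagonal two-point function}

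Let $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and
\begin{equation}
\Pi=\langle F_{12}(x)\cdot F_{12}(0)\rangle ,
\end{equation}
with $x\neq0$ in the $(1,2)$ plane. The bare function depends only on $g_0^2$ and $t_0=\ka_0/\la_0^2$, so we set $\la_0=1$. By Section 2.3 it is finite when expressed through $g^2$ and $t$.

We change variables to $\cA_\mu=V^{-1}\cA^\perp_\mu V+V^{-1}\partial_\mu V$, where $\partial_\mu\cA^\perp_\mu=0$ and $V=e^\phi e^\chi$ with $\phi\in\fm$, $\chi\in\ft$. The Jacobian is the Landau gauge Faddeev-Popov determinant of $\cA^\perp$. As noted in \cite{flss}, when $\hat b$ is used as a variable $\omega$ occurs only in its kinetic term, and so the integral over $\omega,\wb$ is a constant. After a rotation of $c,\cb,\hat b$, the field $\chi$ occurs only in $\rho\cdot\partial^2\chi$, and the integral over $\chi,\rho$ is a constant too.

What remains is the Landau gauge field $\cA^\perp=O(g_0)$ coupled to $\phi,c,\cb,\hat b$. The Feynman rules of these fields are polynomial in $t_0$, with $\langle\phi\phi\rangle=t_0/q^4$. Hence $\Pi$ is a power series in $g_0^2$ and $t_0$, with no negative powers. Its $g_0$-independent part $\Pi_\sigma(t_0)$ is obtained by setting $\cA^\perp=0$. In that case $F_{\mu\nu}=-[W_\mu,W_\nu]_\ft$, and Wick's theorem gives
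\begin{equation}
\Pi_\sigma=K\,t_0^2+O(t_0^3),\qquad K\big|_{\varepsilon=0}=-\frac{f^{abi}f^{abi}}{64\pi^4x^4}\neq0 .
\label{K}
\end{equation}

To identify $\Pi_\sigma$, introduce the equivariant anti-BRST transformation
\begin{equation}
\bar s\cA_\mu=\nabla_\mu\cb,\qquad\bar s\cb=-\tfrac12[\cb,\cb]_\fm,\qquad\bar sc=-\hat b-[\cb,c]_\fm .
\end{equation}
From (\ref{psi}) and (\ref{R}), $\Psi=-\bar s\mathcal R$, so that $S_{\rm MAG}=-\hat s\bar s\mathcal R$. For $\cA^\perp=0$ we have $\hat sV=Vc$ and $\bar sV=V\cb$. It follows that $\hat s^2$, $\bar s^2$ and $\hat s\bar s+\bar s\hat s$ vanish on functions on $G/T$, in particular on the coordinates $\phi^m$.

If $k_{mn}$ is the metric on $G/T$ induced by the scalar product, then $W_\mu\cdot W_\mu=k_{mn}\partial_\mu\phi^m\partial_\mu\phi^n$ and $\cb\cdot c=k_{mn}\,\bar s\phi^m\,\hat s\phi^n$. The components of the superfield $\Phi=e^{\theta\hat s+\bar\theta\bar s}\phi$ are related to $\phi,c,\cb,\hat b$ by a change of variables without derivatives, whose Jacobian is trivial in dimensional regularization. In these variables
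\begin{equation}
S_{\rm MAG}=\frac12\int d^dx\;\partial_{\bar\theta}\partial_\theta\Big[k_{mn}(\Phi)\big(\partial_\mu\Phi^m\partial_\mu\Phi^n+t_0\,\partial_{\bar\theta}\Phi^m\partial_\theta\Phi^n\big)\Big].
\end{equation}

This is a sigma model on a flat superspace. Its propagator is $1/Q^2$, where $Q$ is the supermomentum, and its vertices are scalar products of supermomenta. In the Schwinger representation every graph is a Gaussian integral with a polynomial insertion. The two odd components of $Q$ contribute a factor $t_0y$ to the basic integral,
\begin{equation}
\int_Qe^{-yQ^2}=(4\pi y)^{-d/2}\,t_0y=\frac{t_0}{4\pi}\,(4\pi y)^{-(d-2)/2},
\end{equation}
and the supertrace of the unit matrix, which arises from the insertions, is $d-2$. The external points and indices lie in the $(1,2)$ plane. Thus each graph equals the same graph in $d-2$ dimensions, with a factor $t_0/4\pi$ for each momentum integration. In other words, $\Pi_\sigma$ is the two-point function of $F_{12}$ in the model
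\begin{equation}
S_\sigma=\frac1{4\pi\tau_0}\int d^{2-2\varepsilon}x\;k_{mn}\partial_\mu\phi^m\partial_\mu\phi^n,\qquad\tau_0=\frac{t_0}{8\pi^2}.
\label{model}
\end{equation}

\subsection{Comparison of the counterterms}

We use two known properties of (\ref{model}). In the covariant background field expansion, the ultraviolet poles are removed by counterterms which are tensors built from the geometric data on the target \cite{friedan}. Correlation functions of $G$-invariant operators are infrared finite to all orders \cite{ir}.

The Weyl group acts on $G/T$ by isometries and is transitive on the roots. The metric counterterm is therefore proportional to $k_{mn}$, and only renormalizes $\tau_0$. The operator $F_{12}$ is the curl of $A_m(\phi)\partial_\mu\phi^m$, whose background expansion involves, up to a gradient, only the invariant curvature of the connection $A_m$. A counterterm for $A_m$ would be an invariant one-form, and there is none, since $\fm$ has no $T$-invariant vector. Hence $\Pi_\sigma(\tilde t_0(t))$ is finite, where $\tilde t_0(t)$ is the minimally subtracted bare coupling of (\ref{model}). We set $\mu=1$.

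In the MAG, $g_0^2$ is a series in $g^2$ alone \cite{cw}. The $L$-loop term of $t_0$ is $g^{2L+2}$ times a polynomial in $\xi=t/g^2$, and so has total degree $L+1$ in $(t,g^2)$. Suppose that $t_0-\tilde t_0$ contains a term $p(\varepsilon)\,t^kg^{-2j}$ with $j\geq0$, where $p\neq0$ consists of pure poles. Choose one of lowest total degree and, among these, the one with the largest $j$.

Consider the coefficient of $t^{k+1}g^{-2j}$ in the finite quantity $\Pi(g_0^2,t_0)-\Pi_\sigma(\tilde t_0)$. Since $\Pi$ has no negative powers of $g_0^2$, a contribution must contain a term of $t_0-\tilde t_0$ with a nonpositive power of $g^2$. By degree, this term is inserted in the monomial $t_0^2$ or $g_0^2t_0$ of $\Pi$. The second possibility is excluded by the choice of $j$. The coefficient is thus $2Kp(\varepsilon)$, which has a pole by (\ref{K}). This is a contradiction, and so $t_0=\tilde t_0(t)+O(g^2)$.

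We conclude that \textit{for a simply laced group the $L$-loop term of $\mu\,d\xi/d\mu$ is $g^{2L}$ times a polynomial of degree at most $L+1$ in $\xi$. If only the terms of degree $L+1$ are kept, $\tau=\xi g^2/8\pi^2$ runs, to all orders, with the minimally subtracted beta function of the two-dimensional sigma model on $G/T$.}

This can be tested at two loops. The curvature of $k_{mn}$ is
\[
R_{abcd}=f^{abi}f^{cdi}+\tfrac12f^{abe}f^{cde}-\tfrac14f^{ace}f^{bde}+\tfrac14f^{ade}f^{bce}.
\]
With $h_\alpha=h$, it satisfies $R_{ab}=R_1\delta_{ab}$ and $R_{acde}R_{bcde}=R_2\delta_{ab}$, where
\begin{equation}
R_1=\tfrac14(C_A+2h),\qquad R_2=\tfrac1{16}\big(C_A^2+9C_Ah+10h^2\big).
\end{equation}
Friedan's result is $\mu\,d\tau/d\mu=-R_1\tau^2-\frac12R_2\tau^3+\dots$ \cite{friedan}. With $a=g^2/16\pi^2$, it predicts the terms $-R_1\xi a-R_2\xi^2a^2$ in $\mu^2d\ln\xi/d\mu^2$. All five coefficients agree with the direct computation \cite{gracey}, as recorded in eq.~(3.1) of \cite{bg}, where $h=C_AN_A^d/N_A^o$.

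For $SU(2)$, with $h=1$, the target is the unit two-sphere, for which \cite{wegner}
\[
\mu\frac{d\tau}{d\mu}=-\tau^2-\tau^3-\tfrac54\tau^4-\tfrac{23}{12}\tau^5+\dots
\]
Since $\tau=2\xi a$, the highest powers of $\xi$ are
\begin{equation}
\mu^2\frac{d\ln\xi}{d\mu^2}\bigg|_{\rm highest}=-\xi a-2\xi^2a^2-5\xi^3a^3-\tfrac{46}3\,\xi^4a^4+\dots
\end{equation}
The last coefficient is one order beyond the three-loop renormalization of \cite{gracey}.

\section{Generalization to a non-Abelian residual subgroup}

Let $H$ be a closed connected proper subgroup of $G$ containing $T$, with Lie algebra $\fh$. We replace $\ft$ by $\fh$ in the definition of the action, and take $\la,\ka$ constant on each irreducible component of the complement $\fm$. The number $h_\alpha$ is now the Casimir defined by the first equation in (\ref{casimir}),
\begin{equation}
h_\alpha=|\alpha|^2+\sum_{\beta\in\fh}N^2_{\alpha\beta},
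\label{hH}
\end{equation}
and the braces (\ref{braces}) run over the roots of $\fm$.

Equations (\ref{smag}), (\ref{st}), (\ref{constraints}) and (\ref{sl}) are unchanged, while the ghost equation becomes
\begin{equation}
\mathcal G\Sigma=D_\mu(\partial_\mu\wb+A^*_\mu)-[W^*_\mu,W_\mu]_\fh+[c^*,c]_\fh+[\omega^*,\omega].
\end{equation}
The only nonlinear term is $[A_\mu,\partial_\mu\wb]$. It has no component along the centre of $\fh$, where the identity therefore remains local. Its integral equals $\int[\wb,\delta\Sigma/\delta\rho]$, so an integrated identity holds for all components, as in the Landau gauge \cite{bps}.

The analysis of Section 2.3 changes only at (\ref{a56}). The integrated identity gives $a_6=0$, and the local one gives $a_5=0$ on the centre. On each simple factor of $\fh$, global $H$ invariance makes $a_5$ a number. It is absorbed by rescaling $A_\mu$, with the inverse factor for $A^*_\mu,\wb,\rho$. The tensors $X$ and $Y$ vanish as before.

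The derivations of (\ref{bb}), (\ref{cc}) and (\ref{wc}) use only the definition of $h_\alpha$ as a Casimir. In (\ref{zroot}), with $\omega^*$ along $\ft$, there are two additions. The identity (\ref{jacobi}) now produces terms in which $\beta$ is a root of $\fh$. For these $t_\gamma=t_\alpha$, and they give $-t_\alpha\sum_{\beta\in\fh}N^2_{\beta\gamma}\gamma$. There is also a graph with the vertex $\omega^*\cdot[\omega,\omega]$ and two vertices $\partial_\mu\wb\cdot[W_\mu,\eta]$, which gives $-t_\alpha\sum_{\gamma\in\fh}N^2_{\beta\gamma}\gamma$. By (\ref{hH}) the sum of the two is $t_\alpha(h_\alpha-|\alpha|^2)\alpha$, and (\ref{z}) is recovered.

Thus \textit{for every connected residual subgroup of maximal rank the weighted gauge is renormalizable to all orders, the residual ghosts are not renormalized, and the one-loop functions are given by (\ref{bl})--(\ref{gc}).}

By (\ref{point}), the one-parameter gauge is stable at one loop if $h_\alpha$ is constant on $\fm$. The converse follows as in Section 3.4, provided unequal weights always produce a vertex $bWW$. If they did not, an eigenspace of $\la$ would commute with its complement in $\fm$. It would then generate a proper ideal, which is impossible for simple $G$.

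For $H=S(U(n_1)\times\dots\times U(n_k))\subset SU(N)$ one has $h=(n_i+n_j)/2$ on the block $(i,j)$. The gauge condition is therefore deformed already for $S(U(2)\times U(1)\times U(1))\subset SU(4)$. The replacement of the Casimir by $h_\alpha$ indicated in \cite{gs} gives the slopes at the point where all the parameters coincide. Away from that point one needs the coupled equations (\ref{bl}) and (\ref{bk}).

\section{Conclusions}

The diagonal ghost equation of \cite{flss} and its nonrenormalization theorems hold for every compact simple group, in a family of gauges labelled by a weight and a gauge parameter for each root. This family is renormalizable to all orders, and we have computed its one-loop flow, also for non-Abelian residual subgroups of maximal rank. The one-parameter MAG is stable exactly for the simply laced groups. By (\ref{braces}), these are also the groups which satisfy the assumption on $f^{acd}f^{bcd}$ made in \cite{gracey}.

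For these groups the diagonal two-point function determines more than the beta function of the gauge coupling. It also fixes the highest power of $\xi$ in the running of the gauge parameter, at every order, in terms of the sigma model on $G/T$. The lower powers of $\xi$ at four loops are not determined by our argument.

Finally, the right hand side of (\ref{split1}) does not vanish at $\xi=0$. For a group such as $G_2$, the equality of the weights in the MAG functional is therefore a scale-dependent statement in perturbation theory. Whether the ratio $\la_L/\la_S$ affects Abelian dominance on the lattice is a nonperturbative question which we leave open.

\end{document}
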